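\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathbf c}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title[Exact simulation with distributional drift]{Exact simulation of stochastic differential equations with distributional drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

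\begin{abstract}
We construct an algorithm that samples, without discretisation error, the solution of a $d$-dimensional stochastic differential equation whose drift is a distribution of H\"older regularity $-\beta$, for any $\beta<1/2$. It evaluates a primitive of the drift at finitely many points, and its cost has exponential tails. It also returns a path that is almost surely within uniform distance $\eps$ of the solution, at the optimal expected cost $O(\eps^{-2})$. The exponent $1/2$ is sharp: at $\beta=1/2$ every algorithm of this kind has worst-case total variation error one. For gradient drifts and for divergence-free drifts the method works in the whole subcritical range $\beta<1$. In particular it gives an exact sampler for the Brox diffusion.
\end{abstract}
\maketitle

\section{Introduction}
This paper shows that the solution of
\begin{equation}\label{eq:sde}
\di X_t=b(t,X_t)\,\di t+\sigma(t,X_t)\,\di W_t,\qquad X_0=x\in\R^d,\qquad t\in[0,T],
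\end{equation}
can be simulated exactly, at finite expected cost, when the drift is only a distribution in the space variable. The model case is $\sigma=I$ and $b\in L^\infty([0,T];\mathcal C^{-\beta})$ with $\beta<1/2$, where $\mathcal C^{-\beta}$ is the H\"older--Zygmund space. Well-posedness for drifts of this type is due to Bass and Chen \cite{BC} and Flandoli et al.\ \cite{FRW} in dimension one, and to Flandoli et al.\ \cite{FIR} and Zhang and Zhao \cite{ZZ} in higher dimensions. Such equations describe motion in irregular media. A basic example, which lies just outside the range $\beta<1/2$, is the diffusion of Brox \cite{Brox}, whose drift is a spatial white noise.

De Angelis, Germain and Issoglio \cite{DGI} began the numerical study of these equations. They work in dimension one, mollify the drift and apply the Euler--Maruyama scheme, and they bound the error by a small negative power of the number of steps. Our main result, Theorem \ref{thm:main}, removes the error altogether. In every dimension and for every $\beta<1/2$ we sample $(X_{t_1},\dots,X_{t_m})$ from its exact law at expected cost $O(m+T)$. At expected cost $O(m+T\eps^{-2})$ we also enclose the whole path, almost surely, in a tube of radius $\eps$. H\"older continuous multiplicative noise is allowed. Theorem \ref{thm:lower} shows that the range is sharp: at $\beta=1/2$ not even a rough approximation of the law is possible uniformly over the class. If the drift is a gradient or is divergence-free, the obstruction disappears and we reach every $\beta<1$. Theorem \ref{thm:brox} applies this to the Brox diffusion, with the environment generated by the algorithm itself.

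The scheme is a random walk in space-time. Each step has the law of the diffusion at a randomised stopping time which occurs before the path leaves a small ball. The density of this law has no closed form, but we have some freedom in choosing it. We start from an explicit, compactly supported, strict subsolution of the heat equation and correct it to account for the coefficients. The correction is local, on a scale that shrinks near the boundary of the support, so that it remains small \emph{relative} to the explicit density. It is given by a Neumann series in a weighted H\"older space. We sum the series by a Markov chain whose states are point evaluations and difference quotients. The states retain the cancellations needed to multiply a distribution by a function, and for this reason the weights stay bounded. The outcome is an unbiased estimator of the unknown density that always lies between $1/2$ and $3/2$ times an explicit one. Ordinary rejection sampling then applies.

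Let us compare with the work on discretisation schemes. The strong $L^1$-order proved in \cite{DGI} is below $1/6$. Chaparro J\'aquez et al.\ \cite{CIP} cover all $\beta<1/2$ in dimension one, with any order below $(\frac12-\beta)^2/(1+\beta+2(\frac12-\beta)^2)$, and Cagnotti \cite{Cag} studies $L^p$-norms of the uniform error. For stable noise in any dimension, polynomial weak rates are proved by Fitoussi et al.\ \cite{FIM}, Hao and Wu \cite{HW} and Jourdain and Menozzi \cite{JM}. These orders tend to zero at the threshold of well-posedness. In our bounds the regularity affects only the constants.

Exact simulation was introduced by Beskos and Roberts \cite{BR} for equations that reduce to unit noise and a regular gradient drift. Blanchet and Zhang \cite{BZ} treated general multidimensional diffusions, at infinite expected cost, and Blanchet, Jin and Liu \cite{BJL} recently achieved finite expected cost. These results concern drifts that are functions. One cannot reduce \eqref{eq:sde} to them by a Zvonkin transformation, since that would require the exact solution of a singular PDE. Exact methods are also known for one-dimensional equations with a local time term at one point, see \'Etor\'e and Martinez \cite{EM}. Simulation with an almost sure error bound is studied in \cite{BPR,BCD,DH}. To our knowledge no exact method was available for a H\"older class of distributional drifts, even when $d=1$.

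Several ingredients come from earlier work. Ermakov, Nekrutkin and Sipin \cite{ENS} built random walks from mean value formulas with nonnegative kernels for operators with regular coefficients. The link between such formulas and stopping times goes back to Rost \cite{Rost}. Summing a Neumann series by a Markov chain is the von Neumann--Ulam method \cite{FL}; see Bally and Kohatsu-Higa \cite{BK} for parametrix series and Rhee and Glynn \cite{RG} for random truncation. We decompose the heat kernel into scales as in Hairer \cite{Hai}. The resonance behind Theorem \ref{thm:lower} is the known source of instability beyond $\beta=1/2$, see Kremp and Perkowski \cite{KP}.

The results have some limits. They are stated in the real number model, and the constants are large; we make no claim about practical efficiency. The algorithm samples the solution together with its approximation and does not take a prescribed Brownian path as input, so it says nothing about the strong order of the Euler scheme. The polymer measures of \cite{DD,CC}, whose drifts are time-dependent gradients of regularity below $-1/2$, are not covered.

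Section \ref{sec:setting} fixes the notation and describes the scheme, and Section \ref{sec:main} contains the main results. Section \ref{sec:back} collects background material. The two propositions on which the main theorem rests are proved in Sections \ref{sec:mv} and \ref{sec:stop}, and the lower bound in Section \ref{sec:lower}. An appendix deals with drifts given by Haar series and with the Brox diffusion.

\section{Setting and numerical scheme}\label{sec:setting}
\subsection{Notation}
For $z=(t,y)\in\R\times\R^d$ and $\lambda>0$ we put $\|z\|=\max(|t|^{1/2},|y|)$ and $z/\lambda=(t/\lambda^2,y/\lambda)$. Distances in space-time refer to $\|\cdot\|$. We write $[f]_\alpha$ for the supremum of $|f(z)-f(z')|/\|z-z'\|^\alpha$ over pairs at distance at most one, and $[f]^x_\alpha$ when only pairs with the same time component are used. The operators $\partial_i$, $\nabla$, $\Delta$ act in space, repeated indices are summed, and $|\cdot|$ is the operator norm on matrices. The heat kernel is $g(t,y)=(2\pi t)^{-d/2}e^{-|y|^2/2t}$ for $t>0$, and $g=0$ for $t\le0$.

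We describe \eqref{eq:sde} through its generator, in one of two forms:
\begin{align}
L&=\tfrac12a^{ij}\partial_i\partial_j+(b_0^i+\partial_jB^{ij})\partial_i,\label{eq:gen}\\
L&=\tfrac12e^{-2V}\partial_i\big(e^{2V}a^{ij}\partial_j\,\cdot\,\big).\label{eq:div}
\end{align}
The \emph{coefficients} are the functions $(a,b_0,B)$, respectively $(a,V)$. They depend on $(t,x)$, except for $V$, which depends on $x$ only. In \eqref{eq:gen} we have $a=\sigma\sigma^\top$ and $b=b_0+\operatorname{div}B$. In \eqref{eq:div} the matrix $a$ need not be symmetric.

An algorithm may perform, at unit cost, an arithmetic operation, a comparison, an integer part, an evaluation of $\exp$, $\log$ or $\cos$, a draw from the uniform law on $(0,1)$, or an evaluation of a coefficient at one point. It may store constants that depend on the parameters $d,\alpha,\beta,K$ in the assumptions below. The letters $C,c$ denote positive constants depending only on these parameters. All cut-off functions are fixed smooth functions built from $\exp$, so they and their derivatives can be evaluated.

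\subsection{Description of the scheme}\label{sec:scheme}
Let $\alpha\in(0,1)$ be the H\"older exponent of the assumptions below. Set
\[
\kappa=\alpha/5,\qquad \psi(t,y)=1-t^{\kappa-1}|y|^2,\qquad D=\{(t,y):0<t\le1,\ \psi(t,y)>0\}.
\]
On $D$ define
\[
q_0=g\,\psi^3\exp\big(-(d+4)^2t^\kappa/\kappa\big),\qquad k_0=-(\partial_t-\tfrac12\Delta)q_0,
\]
and put $q_0=k_0=0$ elsewhere. Writing $q_0=ge^{-\phi}$ we have $k_0/q_0=\partial_t\phi+t^{-1}y\cdot\nabla\phi+\frac12|\nabla\phi|^2-\frac12\Delta\phi$, which gives
\[
k_0=t^{\kappa-1}q_0\Big[(d+4)^2-\frac{3(d+4)}{\psi}+\frac{12}{\psi^2}+\frac{3(1+\kappa)|y|^2}{t\psi}\Big].
\]
The first two terms in the bracket add up to at least $-9/(4\psi^2)$. Hence on $D$, for some constant $C_*$,
\begin{equation}\label{eq:k0}
k_0\ge t^{\kappa-1}\psi^{-2}q_0,\qquad \tfrac32k_0\le C_*\kappa t^{\kappa-1}g(2t,y),\qquad \tfrac32q_0(1,y)\le C_*g(2,y).
\end{equation}

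A step of the scheme starts from a point $(\tau,\xi)$ and has a radius $r\le\sqrt{T-\tau}$. Let $\Sigma$ be the Cholesky factor of the symmetric part of $a(\tau,\xi)$, and put
\[
\Theta(t,y)=(\tau+r^2t,\ \xi+r\Sigma y),\qquad \tilde a=\Sigma^{-1}(a\circ\Theta)\Sigma^{-\top}.
\]
We denote by $\tilde L$ the generator in the coordinates $(t,y)$. In case \eqref{eq:gen} we set
\[
\rho=1,\qquad A=\tilde a-I,\qquad \tilde b_0=r\Sigma^{-1}b_0\circ\Theta,\qquad \tilde B=\Sigma^{-1}(B\circ\Theta)\Sigma^{-\top},
\]
so that $\tilde L=\frac12\Delta+\frac12A^{ij}\partial_i\partial_j+(\tilde b_0+\operatorname{div}\tilde B)\cdot\nabla$. In case \eqref{eq:div} we set
\[
\rho(y)=e^{2V(\xi+r\Sigma y)-2V(\xi)},\qquad A=\rho\tilde a-\tilde a(0),\qquad \tilde b_0=0,\qquad\tilde B=0,
\]
so that $\rho\tilde L=\frac12\Delta+\frac12\partial_i(A^{ij}\partial_j\,\cdot\,)$. The \emph{normalised coefficients} $\cc=(A,\rho-1,\tilde b_0,\tilde B)$ are called \emph{$\theta$-small} if $A$ and $\rho-1$ vanish at the origin and, on $D\cup\{0\}$,
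\[
[A]_\alpha,\quad[\rho-1]_\alpha,\quad\sup|\tilde b_0|,\quad[\tilde B]^x_{1-\beta}\quad\text{are at most }\theta.
\]
Proposition \ref{pr:mv} below provides a threshold $\theta_0$ and, for $\theta_0$-small $\cc$, random variables $\hat k(z)$ and $\hat q(z)$. We put $\hat k=\hat q=0$ outside $D$. The step consists of independent repetitions of the following \emph{trial}, until one is accepted.
\begin{itemize}
\item Draw a uniform variable $U$ and a standard Gaussian vector $Z$, and toss a fair coin.
\item On heads, put $t=U^{1/\kappa}$ and $y=\sqrt{2t}\,Z$. Accept with probability $\hat k(t,y)/\big(C_*\kappa t^{\kappa-1}g(2t,y)\big)$.
\item On tails, put $t=1$ and $y=\sqrt2\,Z$. Accept with probability $\hat q(1,y)/\big(C_*g(2,y)\big)$.
\end{itemize}
The step returns $\Theta(t,y)$ for the accepted point $(t,y)$.

The input of the full scheme consists of $x$, times $0<t_1<\dots<t_m=T$ and a tolerance $\eps\in(0,1]$. Put $(\tau_0,\xi_0)=(0,x)$ and $r_*=\min(r_0,\eps K^{-1/2})$, with $r_0$ as in the next section. While $\tau_i<T$, let $t_j$ be the first of the given times that exceeds $\tau_i$, and obtain $(\tau_{i+1},\xi_{i+1})$ by one step from $(\tau_i,\xi_i)$ with radius $\min(r_*,\sqrt{t_j-\tau_i})$. The output is the list $\Xi=(\tau_i,\xi_i)_i$. Its times include $t_1,\dots,t_m$.

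\section{Main theoretical results}\label{sec:main}
We work under either of the following assumptions, with a known constant $K\ge1$.

\begin{assumption}\label{ass:1}
The generator is \eqref{eq:gen} and $0<\beta<\alpha\le1-\beta$. The coefficients are Borel, $a$ is symmetric with $K^{-1}I\le a\le KI$, and $[a]_\alpha$, $\sup|b_0|$, $[B]^x_{1-\beta}$ are at most $K$.
\end{assumption}

\begin{assumption}\label{ass:2}
The generator is \eqref{eq:div} and $0<\alpha<1$. We have $v\cdot av\ge K^{-1}|v|^2$ for all $v\in\R^d$, and $\sup|a|$, $[a]_\alpha$, $[V]_\alpha$ are at most $K$.
\end{assumption}

\noindent\textbf{Examples.} Let $\sigma=I$ and $b\in L^\infty([0,T];\mathcal C^{-\beta})$ with $0<\beta<1/2$. Then Assumption \ref{ass:1} holds with $\alpha=1/2$, $b_0=(1-\Delta)^{-1}b$ and $B=-\nabla b_0$. This includes the drifts of \cite{CIP}. It also includes those of \cite{DGI}, which take values in $H^{-\beta_0}_p(\R)\subset\mathcal C^{-\beta_0-1/p}$ with $\beta_0<1/4$ and $p>4$.

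Assumption \ref{ass:2} with $a=I$ gives $\di X_t=\nabla V(X_t)\di t+\di W_t$ for any H\"older continuous $V$. With $V=0$ and $a=I+2H$, where $H$ is antisymmetric, it gives the divergence-free drift $b^j=\partial_iH^{ij}$. These drifts have regularity $\alpha-1$, which can be arbitrarily close to the scaling-critical value $-1$.\hfill$\square$

\medskip
The coefficients are called \emph{regular} if $B$, respectively $a$ and $V$, are continuously differentiable in space with bounded gradient. The drift is then a bounded function and \eqref{eq:sde} has a unique weak solution. An \emph{approximating sequence} consists of regular coefficients that satisfy the same assumption with the same constants, and such that
\begin{itemize}
\item under Assumption \ref{ass:1}: $a^n=a$, $b_0^n\to b_0$ almost everywhere, and $B^n\to B$ pointwise;
\item under Assumption \ref{ass:2}: $a^n\to a$ and $V^n\to V$ locally uniformly.
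\end{itemize}
Mollification in space produces such sequences.

The first proposition is the core of the paper.

\begin{proposition}\label{pr:mv}
There are $\theta_0>0$ and a procedure, depending only on $d,\alpha,\beta$ and the form of $L$, which takes $z\in D$ and $\theta_0$-small coefficients $\cc$ and returns random variables $\hat k(z),\hat q(z)$ with the following properties.
\begin{itemize}
\item[(i)] Almost surely $\frac12k_0\le\hat k\le\frac32k_0$ and $\frac12q_0\le\hat q\le\frac32q_0$ at $z$. The cost is at most $C(1+N)$, where $\P(N=j)=2^{-j-1}$ for $j\ge0$.
\item[(ii)] The random choices made by the procedure do not depend on $\cc$. Given these choices, each of $\hat k-k_0$ and $\hat q/\rho-q_0$ is a product of $N+1$ linear forms in boundedly many values of $\cc$ on $D$. The function $\tilde b_0$ is evaluated only at random points that have a density.
\item[(iii)] If the coefficients are regular, then $k=\E[\hat k]$ and $q=\E[\hat q]$ satisfy, for every smooth $u$,
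\begin{equation}\label{eq:mv}
u(0)+\int_Dq\,(\partial_t+\tilde L)u\,\di z=\int u\,\di\pi,\qquad \pi:=k(z)\,\di z+\delta_1(\di t)\,q(1,y)\,\di y.
\end{equation}
\end{itemize}
\end{proposition}

Under either assumption, $\cc$ is $Cr^\alpha$-small for $r\le K^{-1/2}$. We can therefore fix $r_0\in(0,K^{-1/2}]$ such that $\cc$ is $\theta_0$-small for all $r\le r_0$ and all starting points. By (i) and \eqref{eq:k0} the acceptance probabilities in Section \ref{sec:scheme} lie in $[0,1]$. Taking $u=1$ in \eqref{eq:mv} shows that $\pi$ is a probability measure. The next proposition identifies it.

\begin{proposition}\label{pr:stop}
In the setting of Proposition \ref{pr:mv}(iii), let $Y$ be the diffusion with generator $\tilde L$ and $Y_0=0$, and let $\mathbf e$ be an independent standard exponential variable. There is a stopping time $\zeta\le1$ of the right-continuous filtration generated by $Y$ and $\mathbf e$ such that $(\zeta,Y_\zeta)$ has law $\pi$ and $|Y_t|\le1$ for all $t\le\zeta$.
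\end{proposition}

The two propositions are proved in Sections \ref{sec:mv} and \ref{sec:stop}. Together they give the main result.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:1} or Assumption \ref{ass:2} hold.
\begin{itemize}
\item[(i)] Along every approximating sequence, the solutions $X^n$ started from $x$ converge in law in $C([0,T];\R^d)$ to a process $X$. Its law does not depend on the sequence.
\item[(ii)] The scheme terminates almost surely. Its output and $X$ can be realised on one probability space in such a way that, almost surely, for all $i$,
\begin{equation}\label{eq:tube}
\xi_i=X_{\tau_i}\qquad\text{and}\qquad\sup_{\tau_i\le t\le\tau_{i+1}}|X_t-\xi_i|\le\eps.
\end{equation}
In particular the scheme returns an exact sample of $(X_{t_1},\dots,X_{t_m})$.
\item[(iii)] The total cost $\mathcal N$ satisfies
\[
\E\big[e^{c\mathcal N}\big]\le\exp\big(m+CT\eps^{-2}\big),\qquad\text{and hence}\qquad\E[\mathcal N]\le C(m+T\eps^{-2}).
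\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:main}
\
\begin{itemize}
\item We take (i) as the definition of the solution. It agrees with any notion of solution that is stable under mollification. In the setting of \cite{DGI} it is the virtual solution, by \cite[Proposition 3.1]{DGI}.
\item Take $\eps=1$. Stopping the scheme after $n$ operations gives a total variation error of at most $e^{m+CT-cn}$. The expectation of any bounded Borel function of $(X_{t_1},\dots,X_{t_m})$ can be estimated without bias, with root mean square error $\delta$ at expected cost $O(\delta^{-2})$.
\item The step function equal to $\xi_i$ on $[\tau_i,\tau_{i+1})$ has almost sure uniform error $O(n^{-1/2})$ at expected cost $n$. No method returning a step function has a better order, even for $X=W$. Indeed, a step function within distance $\eps$ of $W$ must jump each time $W$ has moved by a further $3\eps$, and this happens of order $T\eps^{-2}$ times.
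\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: cost.} Call a trial \emph{complete} if it is accepted with $t=1$. Given the past, a trial is complete with probability at least $p_0=(4C_*)^{-1}\int q_0(1,y)\di y>0$, and its cost $\mathsf n$ lies between $1$ and $C(1+N)$. By the Cauchy--Schwarz inequality, for $c$ small,
\[
\E\big[e^{c\mathsf n-\mathbf 1_{\text{complete}}}\,\big|\,\text{past}\big]^2\le\E\big[e^{2cC(1+N)}\big]\big(1-p_0(1-e^{-2})\big)\le1.
\]
Thus the exponential of $c$ times the accumulated cost minus the number of complete trials is a supermartingale. A complete trial either advances time by $r_*^2$ or reaches one of the $t_j$, so there are at most $m+Tr_*^{-2}$ of them. Fatou's lemma gives $\E[e^{c\mathcal N}]\le\exp(m+Tr_*^{-2})$. This proves termination and, with Jensen's inequality, (iii).

\emph{Step 2: regular coefficients.} The probability that a trial is accepted at a point of a Borel set $O$ is $\pi(O)/(2C_*)$. The accepted point therefore has law $\pi$. Now let $X$ be the weak solution. Apply Proposition \ref{pr:stop} successively to $Y_t=r^{-1}\Sigma^{-1}(X_{\tau_i+r^2t}-X_{\tau_i})$, with a new exponential variable each time, and put $\tau_{i+1}=\tau_i+r^2\zeta$. By the strong Markov property, $(\tau_i,X_{\tau_i})_i$ has the law of the output. Since $r|\Sigma|\le\eps$, \eqref{eq:tube} holds.

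\emph{Step 3: passage to the limit.} Run the scheme with the coefficients of an approximating sequence and with the limiting coefficients, using the same random numbers. Call the outputs $\Xi^n$ and $\Xi$. We claim that, almost surely, $\Xi^n$ has the same length and the same times as $\Xi$ for large $n$, and that its positions converge to those of $\Xi$.

We argue by induction over the finitely many trials of the limiting run. Suppose that all earlier decisions agree for large $n$. Under Assumption \ref{ass:1} the current maps $\Theta^n$ and $\Theta$ then coincide. Under Assumption \ref{ass:2} their time components coincide and $\Theta^n\to\Theta$. In both cases Proposition \ref{pr:mv}(ii) shows that the current acceptance probabilities converge almost surely. The uniform variable with which they are compared is almost surely different from their limit. So the current decisions also agree for large $n$, and the claim follows.

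By Step 2, each pair $(X^n,\Xi^n)$ can be realised so that \eqref{eq:tube} holds. Hence $(X^n_{t_1},\dots,X^n_{t_m})$ converges in law, to a limit that depends only on the limiting coefficients. Moreover $|X^n_t-X^n_s|\le3\eps$ whenever $|t-s|\le\min_i(\tau^n_{i+1}-\tau^n_i)$, and this minimum converges in law to a positive random variable. Since $\eps$ is arbitrary, $(X^n)$ is tight, and (i) follows. Finally, the pairs $(X^n,\Xi^n)$ are tight in the product of $C([0,T];\R^d)$ with the disjoint union of the spaces of lists of each length. Condition \eqref{eq:tube} defines a closed subset of this product. Any limit point is a coupling as in (ii).
\end{proof}

Assumption \ref{ass:1} forces $\beta<1/2$. At the endpoint the conclusion fails completely. This is so even among regular coefficients, for which the solution is classical.

\begin{theorem}\label{thm:lower}
Let $d\ge1$, $K,T>0$, $a=I$ and $b_0=0$. Consider any randomised algorithm that accesses $B$ through adaptively chosen point evaluations and terminates almost surely when $B=0$. Let $\mu_B$ be the law of its output, with non-termination counted as a separate outcome. Then
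\[
\sup_B\ d_{\mathrm{TV}}\big(\mu_B,\operatorname{Law}(X_T)\big)=1,
\]
where the supremum is over all regular $B=B(t,x)$ with $[B]^x_{1/2}\le K$.
\end{theorem}

Our last result concerns the Brox diffusion. Its generator is $\frac12e^{\mathsf W}\partial_x(e^{-\mathsf W}\partial_x\,\cdot\,)$, where the environment $\mathsf W$ is a two-sided Brownian motion.

\begin{theorem}\label{thm:brox}
Let $X$ be the Brox diffusion started from $0$, under the annealed law. Given $0<t_1<\dots<t_m=T$ and $\eps\in(0,1]$, there is an algorithm that uses only independent uniform variables and returns a list $(\tau_i,\xi_i)_i$ whose times include $t_1,\dots,t_m$ and which satisfies \eqref{eq:tube} in a suitable coupling with $X$. Its cost has finite moments of all orders.
\end{theorem}

These theorems are proved in Section \ref{sec:lower} and Appendix \ref{sec:haar}.

\section{Background material}\label{sec:back}
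\subsection{Regular coefficients}\label{sec:reg}
For regular coefficients, $\tilde L$ is a non-divergence form operator with a bounded Borel drift and a bounded, uniformly continuous, uniformly elliptic diffusion matrix. We use three classical facts about such operators. Let $p>d+2$.
\begin{itemize}
\item The martingale problem is well posed, and its solution is a strong Markov process \cite[Chapter 7]{SV}.
\item For bounded Borel $U$ and $F\in L^p$, the problem $(\partial_t+\tilde L-U)w=F$, $w(1,\cdot)=0$ has a solution in $W^{1,2}_p((0,1)\times\R^d)$ \cite[Chapter 5]{Kr2}.
\item This space embeds continuously in the bounded continuous functions, and It\^o's formula holds for its elements \cite[Section 2.10]{Kr1}.
\end{itemize}

\subsection{Readings and their Monte Carlo representation}
Let $\HH=(-\infty,1]\times\R^d$. Put $\gamma=\alpha$ in case \eqref{eq:gen} and $\gamma=1+\alpha$ in case \eqref{eq:div}. The functions $f$ considered below are continuous, and so is $\nabla f$ when $\gamma>1$.

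\begin{definition}
A \emph{reading} of scale $\lambda$ based at $z\in\HH$ is one of the following linear functionals of $f$:
\begin{itemize}
\item[(a)] $\lambda^{|\nu|}\partial^\nu f(z)$;
\item[(b)] $\lambda^{|\nu|}(\lambda/h)^\alpha\big(\partial^\nu f(z)-\partial^\nu f(z')\big)$;
\item[(c)] if $\gamma>1$: $(\lambda/h)^{\gamma}\big(f(z)-f(z')\big)$, where $z$ and $z'$ have the same space component.
\end{itemize}
Here $\nu$ is a spatial multi-index with $|\nu|<\gamma$, and $z'\in\HH$ satisfies $0<h:=\|z-z'\|\le\lambda$. We denote by $\cR_\lambda(z,R)$ the set of readings of scale $\lambda$ based within distance $R\lambda$ of $z$.
\end{definition}

The supremum of all readings of a given scale is a parabolic H\"older norm of order $\gamma$. We shall need H\"older estimates in the following stronger, algorithmic form.

\begin{definition}
Let $\cR$ be a set of multiples of readings and let $J$ be a linear functional. We write $J\prec M\cR$, or $Jf\prec M\cR$, if a procedure of cost at most $C$ returns a random pair $(w,\Lambda)$ with $|w|\le M$ and $\Lambda\in\cR$, such that $Jf=\E[w\,\Lambda f]$ for every $f$ on which the elements of $\cR$ are uniformly bounded.
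\end{definition}

Four elementary rules will be used.

(R1) \emph{Mixtures.} Let $J=\int J_e\,\varpi(\di e)$ with $J_e\prec M_e\cR$, and let $M=\int M_e\,\varpi(\di e)<\infty$. If the law $M_e\varpi(\di e)/M$ can be sampled at bounded cost, then $J\prec M\cR$. Indeed, draw $e$, run the procedure for $J_e$, and multiply its weight by $M/M_e$. We apply this only to sums with boundedly many terms, to uniform laws on intervals and balls, and to power laws on intervals.

(R2) \emph{Composition.} If $J\prec M\cR$ and $\Lambda\prec M'\cR'$ for all $\Lambda\in\cR$, then $J\prec MM'\cR'$. One runs the two procedures in turn and multiplies the weights.

(R3) \emph{Change of scale.} If $\lambda'/\lambda\in[1/16,16]$, a reading of scale $\lambda$ is a combination, with bounded coefficients, of at most two readings of scale $\lambda'$ based at $z$ or $z'$. Two readings, of type (a), are needed only when $h>\lambda'$.

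(R4) \emph{Products.} Let $\chi$ be an explicit function whose readings of scale $\lambda$ are bounded by $C$, and let $\Lambda$ be a reading of that scale. Then $\Lambda(\chi f)$ is a combination, with bounded coefficients, of at most four readings of $f$ with the same scale and base point. This follows from Leibniz's rule and the identity
\begin{equation}\label{eq:leib}
\chi(z)f(z)-\chi(z')f(z')=\chi(z')\big(f(z)-f(z')\big)+\big(\chi(z)-\chi(z')\big)f(z).
\end{equation}

\section{Construction of the mean value formula}\label{sec:mv}
This section proves Proposition \ref{pr:mv}. We drop the tildes from $\tilde b_0$ and $\tilde B$, and constants do not depend on $K$. Until the last paragraph of the section the coefficients are regular. In cases \eqref{eq:gen} and \eqref{eq:div}, respectively, define
\begin{align*}
\cP f&=\tfrac12\partial_i\partial_j(A^{ij}f)-\partial_i(b_0^if)-\partial_i\big((\partial_jB^{ij})f\big),\\
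\cP f&=\tfrac12\partial_j(A^{ij}\partial_if)-\partial_t\big((\rho-1)f\big).
\end{align*}
In both cases, for test functions $u$ supported in $\HH$,
\begin{equation}\label{eq:dual}
\langle\cP f,u\rangle=\int f\,\big[\rho(\partial_t+\tilde L)u-(\partial_t+\tfrac12\Delta)u\big]\di z.
\end{equation}
The bracket is bounded on $D$, so \eqref{eq:dual} defines $\cP f$ for every $f\in L^1(D)$.

For a function $\varphi$ on $\R^{1+d}$ let $\varphi_s(z)=s^{-d-2}\varphi(z/s)$. Fix a cut-off $\vartheta$ that equals one near the origin and is supported in $\{\|z\|\le1\}$. Put
\[
E^\lambda(z)=g(z)\vartheta(z/\lambda),\qquad G=-g\,(2t\partial_t+y\cdot\nabla)\vartheta.
\]
Differentiating $\vartheta(z/s)$ in $s$, and using the scaling of $g$, we find
\begin{equation}\label{eq:kernels}
E^\lambda=\int_0^\lambda s^2G_s\,\frac{\di s}s,\qquad(\partial_t-\tfrac12\Delta)E^\lambda=\delta_0+S_\lambda.
\end{equation}
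Here $G$ and $S$ are explicit smooth functions supported in $\{t\ge0,\ \|z\|\le1\}$. As these kernels vanish for negative times, convolutions with them on $\HH$ involve only values on $\HH$.

We say that \emph{condition $(z,\lambda,\mu,R)$ holds} if, on the part of $\HH$ within distance $R\lambda$ of $z$, the quantities
\[
|A|,\quad|\rho-1|,\quad\lambda^\alpha[A]_\alpha,\quad\lambda|b_0|,\quad\lambda^{1-\beta}[B]^x_{1-\beta}
\]
are at most $\mu$. In the next two lemmas $\lambda\le1$ and $f$ has compact support in $D$. The first lemma is the only place where the drift is evaluated.

\begin{lemma}\label{lem:prod}
Let $\varphi$ be $S$, $G$, or a space-time derivative of $G$ of order at most two. If condition $(z,\lambda,\mu,3)$ holds, then for $0<s\le\lambda$,
\[
(\varphi_s*\cP f)(z)\prec C\mu\,s^{-2}(s/\lambda)^\gamma\,\cR_\lambda(z,3).
\]
\end{lemma}
\begin{proof}
By parabolic scaling, which only moves the boundary of $\HH$, we may take $\lambda=1$. The required bound is then $C\mu s^{\gamma-2}$. We abbreviate $\cR=\cR_1(z,3)$ and treat the terms of $\cP$ separately, using (R1). Write $z=(t,y)$ and $z'=(t',y')$. The kernels below are bounded by $Cs^{-d-2}$ and supported in $\{z':t'\le t,\ \|z'-z\|\le s\}$, a set of volume $Cs^{d+2}$.

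\emph{Case \eqref{eq:gen}, where $\gamma=\alpha$.} Since $\int\partial_i\partial_j\varphi=0$,
\[
\varphi_s*\partial_i\partial_j(A^{ij}f)(z)=s^{-2}\int(\partial_i\partial_j\varphi)_s(z-z')\big[(A^{ij}f)(z')-(A^{ij}f)(z)\big]\di z'.
\]
By \eqref{eq:leib} the bracket is $\prec C\mu s^\alpha\cR$, which gives the bound. The term with $b_0$ equals $s^{-1}\int(\partial_i\varphi)_s(z-z')(b_0^if)(z')\di z'$. It is $\prec C\mu s^{-1}\cR$, and $s^{-1}\le s^{\alpha-2}$.

For the remaining term fix $i$, and put $\mathsf b=\partial_jB^{ij}$ and $F(z')=(\partial_i\varphi)_s(z-z')f(z')$. We must represent $s^{-1}\iint\mathsf bF\,\di y'\di t'$. Let $\eta$ be an even smooth probability density supported in the unit ball of $\R^d$. Put $\eta^\varrho=\varrho^{-d}\eta(\cdot/\varrho)$ and $\dot\eta^\varrho=\partial_\varrho\eta^\varrho$. For fixed $t'$, with convolutions in space, the integral $\int(\eta^\varrho*\mathsf b)(\eta^\varrho*F)\di y'$ tends to $\int\mathsf bF\di y'$ as $\varrho\to0$. Differentiating it in $\varrho$ gives
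\begin{equation}\label{eq:young}
\int\mathsf bF\,\di y'=\int(\eta^s*\mathsf b)(\eta^s*F)\,\di y'-2\int_0^s\!\!\int(\eta^\varrho*\mathsf b)(\dot\eta^\varrho*F)\,\di y'\di\varrho.
\end{equation}
The kernels $\partial_j\eta^\varrho$ and $\dot\eta^\varrho$ have integral zero, are bounded by $C\varrho^{-d-1}$, and vanish outside the ball of radius $\varrho$. In particular,
\begin{align*}
\eta^\varrho*\mathsf b(y')&=\int\partial_j\eta^\varrho(v)\big[B^{ij}(t',y'-v)-B^{ij}(t',y')\big]\di v,\\
\dot\eta^\varrho*F(y')&=\int\dot\eta^\varrho(v')\big[F(t',y'-v')-F(t',y')\big]\di v'.
\end{align*}
The increment of $B$ is at most $\mu\varrho^{1-\beta}$. By \eqref{eq:leib}, the increment of $F$ is $\prec Cs^{-d-2}(\varrho/s)^\alpha\cR$. Also $\eta^s*F(y')\prec Cs^{-d-2}\cR$. The point $(t',y')$ ranges over $\{t'\le t,\ \|z'-z\|\le2s\}$. We apply (R1) to the integrals in $t',y',v,v'$ and $\varrho$, and obtain the bound
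\[
C\mu s^{-1}\Big(s^{-\beta}+\int_0^s\varrho^{-\beta-1}(\varrho/s)^\alpha\,\di\varrho\Big)\le C\mu s^{-1-\beta}\le C\mu s^{\alpha-2}.
\]
The first inequality uses $\alpha>\beta$ and the second uses $\alpha\le1-\beta$.

\emph{Case \eqref{eq:div}, where $\gamma=1+\alpha$.} Since $\int\partial_j\varphi=0$,
\[
\varphi_s*\partial_j(A^{ij}\partial_if)(z)=s^{-1}\int(\partial_j\varphi)_s(z-z')\big[(A^{ij}\partial_if)(z')-(A^{ij}\partial_if)(z)\big]\di z',
\]
and by \eqref{eq:leib} the bracket is $\prec C\mu s^\alpha\cR$. Since $\rho$ does not depend on time and $\partial_t\varphi$ has time integral zero,
\[
\varphi_s*\partial_t\big((\rho-1)f\big)(z)=s^{-2}\int(\partial_t\varphi)_s(z-z')\,(\rho(y')-1)\big[f(t',y')-f(t,y')\big]\di z'.
\]
The last bracket is a reading of type (c) times a number bounded by $s^\gamma$. Both terms are thus $\prec C\mu s^{\gamma-2}\cR$.
\end{proof}

The second lemma is the Schauder estimate in algorithmic form.

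\begin{lemma}\label{lem:schauder}
Let $\Lambda$ be a reading of scale $\lambda$ based at $z$. If condition $(z,\lambda,\mu,4)$ holds, then
\[
\Lambda(E^\lambda*\cP f)\prec C\mu\,\cR_\lambda(z,4).
\]
\end{lemma}
\begin{proof}
Again take $\lambda=1$, and put $u_s=s^2G_s*\cP f$. By Lemma \ref{lem:prod}, for $z''\in\HH$ within distance one of $z$ and $l+|\nu|\le2$,
\[
\partial_t^l\partial^\nu u_s(z'')\prec C\mu\,s^{\gamma-2l-|\nu|}\,\cR_1(z,4).
\]
For $|\nu|<\gamma$ we have $\gamma-|\nu|\ge\alpha$, so $\int_0^1\partial^\nu u_s\,\di s/s$ converges uniformly. By \eqref{eq:kernels} it equals $\partial^\nu(E^1*\cP f)$, which is therefore continuous. Rule (R1) now settles readings of type (a).

For types (b) and (c) we split the integral at $s=h$. When $s\le h$ we represent the values at $z$ and $z'$ separately. When $s>h$ we write the increment as the integral of the space-time derivative along the segment from $z'$ to $z$. This gains a factor $C\,h/s$ for type (b), and a factor $(h/s)^2$ for type (c), where only time varies. The resulting bounds are $C\mu$ times
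\[
h^{-\alpha}\Big(\int_0^hs^\alpha\frac{\di s}s+\int_h^1s^\alpha\,\frac hs\,\frac{\di s}s\Big)\qquad\text{and}\qquad h^{-\gamma}\Big(\int_0^hs^\gamma\frac{\di s}s+\int_h^1s^\gamma\,\frac{h^2}{s^2}\,\frac{\di s}s\Big).
\]
Both are bounded uniformly in $h$, because $0<\alpha<1$ and $\gamma<2$.
\end{proof}

Next we determine the scale on which $q_0$ is essentially constant. We say that $\partial_t^l\partial^\nu$ has \emph{weight} $2l+|\nu|$.

\begin{lemma}\label{lem:scale}
There is $\delta\in(0,1/8]$ such that $\ell=\delta\,t^{(1+\kappa)/2}\psi$ has the following properties.
\begin{itemize}
\item[(i)] On $D$, the derivatives of weight $n\in\{1,2,3\}$ of $\log q_0$ and $\log\ell$ are bounded by $C\ell^{-n}$.
\item[(ii)] For $z\in D$, the set $Q(z)=\{z'\in\HH:\|z'-z\|\le100\,\ell(z)\}$ is contained in $D$. On it, each of $t$, $\ell$ and $q_0$ lies between one half and twice its value at $z$.
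\end{itemize}
\end{lemma}
\begin{proof}
Put $\omega=t^{(1+\kappa)/2}$. On $D$ we have $1/t\le\omega^{-2}$ and $|y|/t\le\omega^{-1}$. Hence the derivatives of weight $n\in\{1,2,3\}$ of $\log t$, $t^\kappa$, $|y|^2/t$ and $\psi$ are bounded by $C\omega^{-n}$. Those of $\log t$, $\log\psi$ and $\log q_0$ are then bounded by $C(\omega\psi)^{-n}$. This gives (i) for any $\delta\le1$.

Now follow the segment from $z$ to a point of $Q(z)$. As long as $\omega\psi$ stays above half its initial value, these three logarithms change by at most $C\delta$. For small $\delta$ that level is therefore never reached, and (ii) follows.
\end{proof}

Let $\cW$ be the set of functionals $\Lambda/q_0(z)$, where $z\in D$ and $\Lambda$ is a reading of scale $\ell(z)$ based at $z$. Let $\mathcal B$ be the Banach space of functions on $D$ for which
\[
\|f\|_{\mathcal B}=\sup_{\Lambda\in\cW}|\Lambda f|<\infty,
\]
extended by zero outside $D$. Then $|f|\le\|f\|_{\mathcal B}\,q_0$, and Lemma \ref{lem:scale} gives $\|q_0\|_{\mathcal B}\le C$.

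Fix a smooth $\chi\ge0$ supported in $[1/2,2]$ with $\sum_{n\in\mathbb Z}\chi(2^n\cdot)=1$ on $(0,\infty)$. Put $\lambda_n=2^{-n}$, and let $\chi_n=\chi(\ell/\lambda_n)$ on $D$ and $\chi_n=0$ elsewhere. Each $\chi_n$ has compact support in $D$. By Lemma \ref{lem:scale}(i) its readings of scale $\lambda_n$ are bounded by $C$. Define on $\HH$
\[
\cT f=\sum_nE^{\lambda_n}*\cP(\chi_nf),\qquad\cS f=\sum_nS_{\lambda_n}*\cP(\chi_nf).
\]

\begin{lemma}\label{lem:global}
Let $\cc$ be $\theta$-small and $f\in\mathcal B$. Then $\cT f$ and $\cS f$ vanish outside $D$, and for $\Lambda\in\cW$ and $z\in D$,
\[
\Lambda(\cT f)\prec C_1\theta\,\cW,\qquad\cS f(z)\prec C_1\theta\,k_0(z)\,\cW.
\]
Each term of the two series satisfies the same bound, and at most seven terms contribute.
\end{lemma}
\begin{proof}
The $n$-th term of either series is supported within distance $\lambda_n$ of $\operatorname{supp}\chi_n$. At any $z''\in\operatorname{supp}\chi_n$ we have $\lambda_n/\ell(z'')\in[1/2,2]$. By Lemma \ref{lem:scale}(ii) the $n$-th term is thus supported in $D$, in the region where $\lambda_n/\ell\in[1/4,4]$.

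Let $\Lambda\in\cW$ be based at $z=(t,y)$. It involves only points within distance $\ell(z)$ of $z$. So only the indices with $\lambda_n/\ell(z)\in[1/8,8]$ contribute, and there are at most seven of these. Fix one. All points used below lie within distance $41\,\ell(z)$ of $z$, and hence in $Q(z)$.

For $z'=(t',y')\in Q(z)$ we have $\|z'\|\le(t')^{(1-\kappa)/2}$, and $\alpha(1-\kappa)/2\ge2\kappa$. Thus $\|z'\|^\alpha\le2t^{2\kappa}$. Also $\lambda_n\le t^{1/2}$, so $\lambda_n^\alpha$ and $\lambda_n$ are at most $t^{2\kappa}$, and so is $\lambda_n^{1-\beta}$ in case \eqref{eq:gen}. Since $A$ and $\rho-1$ vanish at the origin, condition $(z',\lambda_n,\mu,4)$ holds with
\[
\mu=2\theta t^{2\kappa}
\]
for every $z'\in\HH$ within distance $\ell(z)$ of $z$.

We now compose four operations by (R2). First, (R3) expresses $q_0(z)\Lambda$ through readings of scale $\lambda_n$. Second, Lemma \ref{lem:schauder} represents such a reading of $E^{\lambda_n}*\cP(\chi_nf)$ by readings of $\chi_nf$, with bound $C\mu$. Third, (R4) removes the factor $\chi_n$. Fourth, (R3) changes the scale to the value of $\ell$ at the new base point. The values of $q_0$ at the old and new base points differ by a factor of at most two. Summing over $n$ gives $\Lambda(\cT f)\prec C\theta\,\cW$.

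For $\cS f(z)$ we use Lemma \ref{lem:prod} with $s=\lambda=\lambda_n$ in place of Lemma \ref{lem:schauder}. The resulting bound is
\[
C\theta\,t^{2\kappa}\ell(z)^{-2}q_0(z)=C\theta\,\delta^{-2}t^{\kappa-1}\psi(z)^{-2}q_0(z)\le C\theta\,k_0(z),
\]
where the last inequality is \eqref{eq:k0}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:mv}]
Let $C_1\theta_0\le1/2$. By Lemma \ref{lem:global}, $\cT$ has norm at most $1/2$ on $\mathcal B$. Define
\[
v=\sum_{j\ge0}\cT^jq_0,\qquad q=\rho v,\qquad k=k_0-\cS v.
\]

\emph{The identity.} The function $q_0$ is of class $C^2$ for $0<t\le1$, also across the lateral boundary of $D$. Moreover $q_0(t,\cdot)$ tends to the Dirac mass as $t\downarrow0$, and $k_0\in L^1$ by \eqref{eq:k0}. Hence $(\partial_t-\frac12\Delta)q_0=\delta_0-k_0$ in $\{t<1\}$.

The series defining $\cT v$ and $\cS v$ converge in $L^1$, because their partial sums are dominated by $Cq_0$ and $Ck_0$. Also $\sum_n\chi_nv=v$ in $L^1$, so $\sum_n\cP(\chi_nv)=\cP v$ by \eqref{eq:dual}. We may therefore apply \eqref{eq:kernels} term by term to $v=q_0+\cT v$. This gives, in the sense of distributions on $\{t<1\}$,
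\[
(\partial_t-\tfrac12\Delta)v=\delta_0-k_0+\cP v+\cS v=\delta_0-k+\cP v.
\]
By \eqref{eq:dual}, this says that $u(0)+\int q(\partial_t+\tilde L)u=\int ku$ for smooth $u$ vanishing near $t=1$. For a general $u$, multiply by a time cut-off that converges to $\mathbf 1_{\{t<1\}}$. Since $q$ is continuous on $D$ and dominated by $Cq_0$, we obtain \eqref{eq:mv}.

\emph{The estimators.} Given $\Lambda_0\in\cW$, draw $N$ with $\P(N=j)=2^{-j-1}$. For $j=1,\dots,N$, let $(w_j,\Lambda_j)$ be the output of the procedure of Lemma \ref{lem:global} for $f\mapsto\Lambda_{j-1}(\cT f)$, run with fresh random numbers. Put
\[
\hat v(\Lambda_0)=2^{N+1}w_1\cdots w_N\,\Lambda_Nq_0.
\]
Since $|w_j|\le1/2$, we have $|\hat v(\Lambda_0)|\le2\|q_0\|_{\mathcal B}$. Its mean is $\sum_j\Lambda_0(\cT^jq_0)=\Lambda_0v$.

Let $(w,\Lambda)$ represent $\cS f(z)$ and let $(w',\Lambda')$ represent $\cT f(z)$. Then $|w|\le C_1\theta_0k_0(z)$ and $|w'|\le C_1\theta_0q_0(z)$. Define
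\[
\hat k(z)=k_0(z)-w\,\hat v(\Lambda),\qquad\hat q(z)=\rho(z)\big(q_0(z)+w'\,\hat v(\Lambda')\big).
\]
Their means are $k(z)$ and $q(z)$, which proves (iii). As $|\rho-1|\le\theta_0$ on $D$, the bounds in (i) hold if $\theta_0$ is small enough. The cost is at most $C(1+N)$.

\emph{General coefficients.} In each representation above, $\cc$ enters the weight exactly once and linearly, through a value or an increment in the proof of Lemma \ref{lem:prod}. No derivative of $\cc$ is evaluated. The function $b_0$ is evaluated only at a point drawn uniformly from a cylinder. The laws used in (R1) are ratios of the stated bounds, so they depend neither on $\cc$ nor on $\theta$. Finally, the bounds on the weights use only the smallness of $\cc$. The same procedure therefore makes sense for every $\theta_0$-small $\cc$, regular or not, and satisfies (i) and (ii).
\end{proof}

\section{Construction of the stopping time}\label{sec:stop}
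The idea is to kill the diffusion at rate $k/q$. Identity \eqref{eq:mv} then says that $q$ is the density of the surviving mass.

\begin{proof}[Proof of Proposition \ref{pr:stop}]
By Proposition \ref{pr:mv}(i), $k$ and $q$ are positive on $D$. Put $U_n=\min(k/q,n)$ on $D$ and $U_n=n$ elsewhere, and let
\[
\zeta_n=1\wedge\inf\Big\{t\in[0,1]:\int_0^tU_n(s,Y_s)\,\di s\ge\mathbf e\Big\}.
\]
These stopping times decrease to a stopping time $\zeta$. Suppose that $|Y_t|>1$ for some $t\le\zeta$. Then $(s,Y_s)\notin D$ for $s$ in an interval ending at $t$, so $\zeta_n<t$ for large $n$. This contradicts $\zeta\le\zeta_n$. Hence $|Y|\le1$ on $[0,\zeta]$.

Fix $f\in C_c^\infty(\R^{1+d})$ and $p>d+2$. By Section \ref{sec:reg}, applied to $u_n-f$, there is $u_n\in W^{1,2}_p$ with
\[
(\partial_t+\tilde L)u_n=U_n(u_n-f),\qquad u_n(1,\cdot)=f(1,\cdot).
\]
It\^o's formula gives $u_n(0)=\E[f(\zeta_n,Y_{\zeta_n})]$. The same formula for other starting points gives $|u_n|\le\sup|f|$.

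We have $0\le q\le\frac32g\mathbf 1_D$, so $q\in L^{p/(p-1)}$. Therefore \eqref{eq:mv} extends by density to $W^{1,2}_p$. Applied to $u_n$ it reads
\[
\E[f(\zeta_n,Y_{\zeta_n})]=\int_DqU_nf\,\di z+\int_D(k-qU_n)u_n\,\di z+\int q(1,y)f(1,y)\,\di y.
\]
As $n\to\infty$, $qU_n$ increases to $k\in L^1$, so the middle term tends to zero. We conclude that $\E[f(\zeta,Y_\zeta)]=\int f\,\di\pi$.
\end{proof}

\section{Failure of simulation at the endpoint}\label{sec:lower}
At regularity $-1/2$, each frequency of the drift can produce a displacement of the same size, while the H\"older norm does not grow with the number of frequencies. A large displacement can thus be hidden in a short time interval.

\begin{lemma}\label{lem:shift}
Let $d=1$, let $\mathcal I\subset[0,T]$ be an interval of positive length, and let $K,R>0$. There are $R'\ge R$ and regular $B_\lambda$, vanishing for $t\notin\mathcal I$, such that $[B_\lambda]^x_{1/2}\le K$ and the corresponding solutions satisfy $X_T\to x+W_T-R'$ in $L^2$ as $\lambda\to\infty$.
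\end{lemma}
\begin{proof}
Put $\phi_j=4^jy+16^js$ and $F(s,y)=c_0\sum_{j=1}^J2^{-j}\sin\phi_j$. Since $\sum_j2^{-j}\min(2,4^jh)\le C\sqrt h$, we can fix $c_0>0$ so that $F(s,\cdot)$ has global $\frac12$-H\"older constant at most $K$ for every $J$ and $s$. Let
\[
B_\lambda(t,x)=\mathbf 1_{\mathcal I}(t)\,\lambda^{-1/2}F(\lambda^2t,\lambda x),\qquad f=\partial_yF=c_0\sum_{j=1}^J2^j\cos\phi_j.
\]
Then $[B_\lambda]^x_{1/2}\le K$, and on $\mathcal I$ the drift is $b=\lambda^{1/2}f(\lambda^2t,\lambda x)$. The function
\[
U_1=c_0\sum_{j=1}^J8^{-j}\big(\tfrac25\cos\phi_j-\tfrac45\sin\phi_j\big)
\]
solves $(\partial_s+\frac12\partial_y^2)U_1=-f$. The trigonometric polynomial $f\,\partial_yU_1$ has constant term $-\frac25c_0^2J$, and all its other terms have nonzero spatial frequency. So there is a trigonometric polynomial $U_2$ with
\[
(\partial_s+\tfrac12\partial_y^2)U_2=-f\,\partial_yU_1-\tfrac25c_0^2J.
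\]
Set $u(t,x)=(\lambda^{-3/2}U_1+\lambda^{-2}U_2)(\lambda^2t,\lambda x)$. For fixed $J$, both $u$ and $\partial_xu$ are $O(\lambda^{-1/2})$ uniformly, and for $t\in\mathcal I$,
\[
(\partial_t+\tfrac12\partial_x^2+b\,\partial_x)(x+u)=-\tfrac25c_0^2J+\lambda^{-1/2}(f\,\partial_yU_2)(\lambda^2t,\lambda x).
\]
It\^o's formula on $\mathcal I$ gives the convergence with $R'=\frac25c_0^2J|\mathcal I|$. It remains to take $J$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $\delta>0$ and run the algorithm on $B=0$. Let $\mathsf n<\infty$ be the number of evaluations, and choose $R_0$ so that the output has norm at most $R_0$ with probability at least $1-\delta$. Partition $[0,T]$ into $n$ intervals of equal length. The expected proportion of intervals that contain an evaluation time is at most $\E[\min(\mathsf n,n)]/n$, which tends to zero. Hence some interval $\mathcal I$ contains an evaluation time with probability at most $\delta$.

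If $B$ vanishes for $t\notin\mathcal I$, the runs on $B$ and on $0$ with the same random numbers coincide with probability at least $1-\delta$. So $\mu_B(|\cdot|\le R_0)\ge1-2\delta$. On the other hand, apply Lemma \ref{lem:shift} to the entry $B^{11}$, as a function of $t$ and the first coordinate, and set the other entries to zero. For $R$ and then $\lambda$ large we get $\P(|X_T|\le R_0)\le\delta$. The total variation distance is then at least $1-3\delta$.
\end{proof}

\appendix
\section{Haar series and the Brox diffusion}\label{sec:haar}
A coefficient given by an infinite series cannot be evaluated exactly at finite cost. It is enough, however, to evaluate one term at a time.

\begin{lemma}\label{lem:series}
Let $0<\varrho<1$ and $p_j=(1-\varrho)\varrho^j$. Suppose that $\cc=\sum_{j\ge0}\cc_j$, where $\cc_j$ is $\theta_0p_j$-small and can be evaluated at cost $C(1+j)$. Then a step of the scheme can be carried out, with the same output law, using only the $\cc_j$. The cost of a trial has a uniformly bounded exponential moment, and a trial is complete with probability at least the constant $p_0$ in the proof of Theorem \ref{thm:main}.
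\end{lemma}
\begin{proof}
Draw $j$ with probability $p_j$ and put $\hat\cc=\cc_j/p_j$. This field is $\theta_0$-small and has mean $\cc$. Use an independent copy of $\hat\cc$ in each of the linear forms of Proposition \ref{pr:mv}(ii), and another one in the factor $\rho$. The bounds on the weights, and hence those on $\hat k$ and $\hat q$, remain valid. By linearity and independence, $\E[\hat k]$ and $\E[\hat q]$ do not change, so neither does the law of the accepted point. The cost is bounded by a constant times a geometric sum of independent geometric variables.
\end{proof}

Let $h_{j,k}$ be the Haar function equal to $1$ on the left half of $[k2^{-j},(k+1)2^{-j})$ and to $-1$ on the right half, for $j\ge0$ and $k\in\mathbb Z$. Let $h_{-1,k}=\mathbf 1_{[k,k+1)}$.

\begin{remark}
In \cite{DGI} the drift is given as $\sum b_{j,k}(t)h_{j,k}$, where $|b_{j,k}|\le C2^{j\beta'}$ for some $\beta'<1/2$. Take the level $j=-1$ as $b_0$. For $j\ge0$ and $\beta'<\beta<1/2$, the primitive of level $j$ has $(1-\beta)$-H\"older seminorm at most $C2^{-j(\beta-\beta')}$, and its value at a point involves one coefficient. By Lemma \ref{lem:series}, Theorem \ref{thm:main} holds when the algorithm is given only the Haar coefficients of $b$.
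\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:brox}]
\emph{The environment.} Write $\mathsf W'=\sum_{j\ge-1}\sum_k2^{(j\vee0)/2}Z_{j,k}h_{j,k}$ with independent standard Gaussian $Z_{j,k}$. Let $\mathsf W_j$ be the primitive, vanishing at $0$, of the sum up to level $j$, and let $\mathsf W_{-2}=0$. As in \cite{BCD}, we first locate the finitely many unusually large coefficients.

Represent $Z_{j,k}=\sqrt{2e_{j,k}}\cos(2\pi U_{j,k})$ with independent standard exponential $e_{j,k}$ and uniform $U_{j,k}$. Let $n_k=k+1$ for $k\ge0$ and $n_k=-k$ for $k<0$, and put
\[
\mu_{j,k}=\frac{2^{-j-3}}{n_k(n_k+1)},\qquad c_{j,k}=-\log(1-e^{-\mu_{j,k}})\le C\big(j+2+\log(1+|k|)\big).
\]
Then $\mu$ is a probability that can be sampled by inversion. The set $\{(j,k):e_{j,k}>c_{j,k}\}$ has the law of the support of a Poisson process with intensity $\mu$. We sample this finite set and the excesses $e_{j,k}-c_{j,k}$ on it, which are standard exponential. Every other $e_{j,k}$ is exponential conditioned to be at most $c_{j,k}$. These variables, and the $U_{j,k}$, are drawn when first needed and then stored.

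Let $\Gamma^2$ be one plus the largest excess, with $\Gamma=1$ if there is none. Then $\P(\Gamma^2>1+s)\le e^{-s}$ and $|Z_{j,k}|\le C\Gamma(j+2+\log(1+|k|))^{1/2}$ for all $j,k$. It follows that
\begin{equation}\label{eq:broxbound}
[\mathsf W_j-\mathsf W_{j-1}]_{1/4}\le C\Gamma\,2^{-j/8}\sqrt{\log(2+R)}\qquad\text{on }[-R,R].
\end{equation}

\emph{The scheme.} We use form \eqref{eq:div} with $a=1$, $V=-\mathsf W/2$ and $\alpha=1/4$. In the step that starts from $(\tau_i,\xi_i)$ we replace $r_*$ by
\[
r_i=\min\big(\eps,\ c_1\Gamma^{-4}\log^{-2}(3+i)\big).
\]
Since all radii are at most one, $|\xi_i|\le i$. Here $A=\rho-1$, and $\rho$ is the limit of $\rho_j(y)=\exp(\mathsf W_j(\xi_i)-\mathsf W_j(\xi_i+ry))$. Each $\rho_j(y)$ involves $O(j+2)$ Haar coefficients. For $c_1\le1$, \eqref{eq:broxbound} gives $[\rho_j-\rho_{j-1}]_{1/4}\le Cc_1^{1/4}2^{-j/8}$ on $[-1,1]$. So Lemma \ref{lem:series} applies, with $\varrho=2^{-1/8}$, if the absolute constant $c_1$ is small.

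\emph{The cost.} Condition on the environment, and let $\mathcal N$ be the cost of the trials, counting each access to a coefficient as one operation. Stop the supermartingale in Step 1 of the proof of Theorem \ref{thm:main} when the cost first exceeds $n$. By then there have been at most $n+1$ trials, and so at most $m+Tr_n^{-2}$ complete ones. Therefore
\[
\P(\mathcal N>n\,|\,\text{environment})\le\exp\big(-cn+m+T\eps^{-2}+CT\,\Gamma^8\log^4(3+n)\big).
\]
For large $n$ this gives $\P(\mathcal N>n)\le\P(\Gamma>n^{1/16})+e^{-cn/2}$, so $\mathcal N$ has all moments. Searching the list of stored coefficients, whose initial length is at most a Poisson variable, increases the total cost at most quadratically.

\emph{Exactness.} Fix the environment. Let $\mathsf W^n$ be obtained by making $\mathsf W$ constant on each side of $[-n,n]$ and mollifying at scale $1/n$. These potentials are regular and converge to $\mathsf W$ locally uniformly. By \eqref{eq:broxbound} their normalised coefficients are $\theta_0$-small at every step, after decreasing $c_1$ if necessary. Steps 2 and 3 of the proof of Theorem \ref{thm:main} use only this smallness and almost sure termination. They show that the corresponding diffusions converge in law to a process that can be coupled with the output as in \eqref{eq:tube}.

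It remains to identify this process. With a Brownian motion $\bar W$, the Brox diffusion is defined \cite{Brox} by
\[
X_t=\mathsf s^{-1}\big(\bar W_{\mathsf t^{-1}(t)}\big),\qquad\mathsf s(x)=\int_0^xe^{\mathsf W(y)}\di y,\qquad\mathsf t(u)=\int_0^ue^{-2\mathsf W(\mathsf s^{-1}(\bar W_v))}\di v.
\]
The same formulas give the diffusions with potentials $\mathsf W^n$. Almost surely $\mathsf s$ and $\mathsf t$ are increasing homeomorphisms of $\R$ and of $[0,\infty)$. Locally uniform convergence of the potentials thus gives locally uniform convergence of these maps, of their inverses, and of the paths. So the limit is the Brox diffusion in the given environment. Averaging over the environment completes the proof.
\end{proof}

\end{document}
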